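# Almost Polynomial Sample Complexity for Profit Maximization in Markets with Affiliated Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** A broker between one seller and one buyer can learn the profit-maximizing truthful mechanism however their values are correlated. In larger markets this fails. We ask whether affiliation, the standard model of correlation in auction theory, restores learnability.

We prove that it does when the conditional densities of the values are bounded above and below. Consider $n$ buyers and sellers under an arbitrary downward-closed feasibility constraint. For every fixed $\varepsilon$, we show that $n^{O(\log\log n)}$ samples suffice to learn a dominant-strategy incentive compatible, individually rational and always feasible mechanism whose expected profit is within $\varepsilon n$ of the best such mechanism. We assume no graphical model, low rank or symmetry. If affiliation is relaxed to positive association, $\exp(\Omega(\sqrt{n/\log n}))$ samples are necessary. If it is dropped, no number of samples suffices.

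The proof rests on two structural facts about affiliated values. The optimal profit survives the corruption of a small fraction of the values. Moreover, up to such a corruption, the values can be generated from independent bits by functions of logarithmic total influence.

## 1 Introduction

A broker in a two-sided market buys goods from sellers and resells them to buyers, all of whom have private values. The classical theory finds the most profitable mechanism when these values are independent and their distributions are known [Mye81, MS83]. In applications the broker has only past data. The values are also correlated, since they respond to common factors such as quality, season and location.

Di Gregorio, Dütting, Fusco and Schwiegelshohn [DDFS25] removed both assumptions for bilateral trade. They obtain regret $\tilde O(\sqrt T)$ against the best dominant-strategy mechanism under arbitrary correlation, and they later extended this rate to smooth adversaries [DDFS26]. These results use the geometry of two agents who trade together or not at all, which forces each price to be monotone in the other agent's bid. In a larger market, one bid can encode arbitrary information about another agent. Babaioff, Frey and Nisan [BFN24] used this to show that, for gains from trade, one seller and two buyers already make learning impossible.

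Learning in larger markets therefore needs an assumption on the correlation. Since Milgrom and Weber [MW82], the standard one has been *affiliation*: a high value for one agent makes high values for the others more likely, and this remains true under conditioning. Affiliation is a qualitative condition, and it leaves exponentially many free parameters even when values are binary. We study whether it is enough to learn an optimal mechanism.

### 1.1 Our Results

**Affiliated Values.** Our model includes double auctions and matching markets with free disposal, as well as single-parameter auctions with any downward-closed constraint. We call a distribution *$\sigma$-bounded* if the density of each value, given all the others, lies in $[\sigma,1/\sigma]$. This is a form of the $z$-independence used in the theory of large double auctions [CS06]. The benchmark is the best dominant-strategy incentive compatible (DSIC) and individually rational (IR) mechanism. It may be randomized, and it may base each price on all the other bids.

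> **Key Result 1** (Theorem 2 and Corollary 1). Fix $\varepsilon$ and $\sigma$. In every market with $n$ agents and $\sigma$-bounded affiliated values, $n^{O(\log\log n)}$ samples suffice to learn a DSIC and IR mechanism whose expected profit is within $\varepsilon n$ of optimal. Online, the regret over $T$ rounds is at most $\varepsilon nT+n^{O(\log\log n)}\sqrt T$.

To our knowledge, this is the first learning guarantee for optimal dominant-strategy mechanisms under affiliation. The distributions covered are far from independent. For example, the agents may receive noisy signals of any number of latent factors, which interact through a ferromagnetic Ising model on an arbitrary unknown graph.

**Weaker Assumptions.** Bounded densities alone do not allow learning (Example 1). Neither does the next standard notion of positive dependence, *association*, which asks that any two nondecreasing functions of the values have nonnegative covariance.

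> **Key Result 2** (Theorem 3). For associated $\tfrac12$-bounded values, a small constant error per agent requires $\exp(\Omega(\sqrt{n/\log n}))$ samples, even with unlimited supply.

**Scope.** The error is measured per agent. This is the natural scale when the optimal profit is of order $n$, and for fixed $n$ it gives any desired additive accuracy. The result is information-theoretic: the algorithm is not efficient, and the hidden constant grows very quickly with $1/\varepsilon$ and $1/\sigma$. We leave open whether polynomially many samples suffice, and whether the density bounds can be removed.

### 1.2 Challenges

The examples below have only buyers and unlimited supply. They use the densities
$$g_y(b)=1+y\,(b-\tfrac12),\qquad b\in[0,1],\quad y\in\{-1,+1\}.$$
Posting the price $p$ against $g_y$ earns $r_y(p)=p(1-p)(1+yp/2)$. Write $r_y^\star=\max_p r_y(p)$. If $y$ is a uniformly random sign, a broker who does not know it earns at most $1/4$. A broker who knows it earns
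$$\tfrac12(r_+^\star+r_-^\star)\ \ge\ \tfrac12\big(r_+(\tfrac9{16})+r_-(\tfrac7{16})\big)\ >\ \tfrac14+\tfrac1{300}.\tag{1}$$

**Bids Can Encode Other Bids.** The first obstacle is the one behind [BFN24], and it persists for bounded densities.

**Example 1.** Draw uniformly random signs $y_1,\dots,y_J$. Let $v_1$ be uniform, and draw $v_2$ from $g_y$ with $y=y_{\lceil Jv_1\rceil}$. This distribution is $\frac13$-bounded. After $N$ samples, the sign that matters for a fresh profile is still uniformly random with probability at least $1-N/J$. By (1), every learner loses at least $(1-N/J)/300$ in expectation, and $J$ is arbitrary.

**The Optimum Is Fragile.** We will only approximate the distribution up to changes in a small fraction of the values. In general the optimal profit is not stable under such changes.

**Example 2.** Let the density be $1+\frac12\prod_{i}\operatorname{sign}(v_i-\frac12)$. The other bids reveal which half of $[0,1]$ is more likely for each agent. Pricing at $1/2$ or $1/3$ accordingly earns $13n/48$. Resampling a single coordinate makes the distribution uniform, and the optimal profit drops to $n/4$.

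**Correlations Have Many Scales.** Affiliation allows strong dependence between a few agents, factors shared by the whole market, and every scale in between. Conditioning on a few bids does not make the remaining values nearly independent.

**Our Techniques.** We control all scales with one estimate. After $s$ random values are revealed, the average covariance between two hidden values is $O(1/s)$. Affiliation makes all these covariances nonnegative, so a small average means that they are small in absolute value. For $s$ close to $n$, the estimate excludes Example 2. Summed over all $s$, it bounds the complexity of the whole distribution. Section 3 gives an overview.

### 1.3 Further Related Work

**Sample Complexity.** Optimal auctions for independent bidders can be learned from polynomially many samples [CR14, GHZ19]. Recent work on two-sided markets treats fixed prices [CLM26] and second-best bilateral trade [SLW26]. Closest to our approach, Brustle, Cai and Daskalakis [BCD20] learn multi-item auctions when each bidder's item values follow a Markov random field or a Bayesian network, with independence across bidders. We borrow their plan of combining an approximate model with a robust mechanism. Here the dependence is across agents, and the model is only close in average Hamming distance.

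**Correlated Bidders.** With a known prior, optimal dominant-strategy auctions are studied in [PP11] and, under affiliation and regularity, in [RT16]. Samples have been used for surplus extraction under interim individual rationality [FHHK14, YB21], which is a different benchmark.

**Borrowed Tools.** That random conditioning reduces correlations is known from [Mon08, RaT12, Eld20], and Lemma 2 is a simple variant. Averaging the chain rule over a random order is the area-theorem argument of coding theory [MMU08]. Graham and Grimmett [GG06] used a monotone sequential sampler to carry influence inequalities from product measures to monotone measures. We apply the Fourier concentration theorem of [KKLMS20] as a black box. The lower bound uses Talagrand's random DNF [Tal96].

## 2 The Learning Model and Preliminaries

**Markets.** There are $n\ge3$ agents with values $v_i\in[0,1]$. We put $e_i=1$ if $i$ is a seller and $e_i=0$ if $i$ is a buyer. An outcome is a vector $x\in\{0,1\}^n$, where $x_i=1$ means that buyer $i$ is served or that seller $i$ keeps her good. A *market* specifies a nonempty downward-closed set $\mathcal F$ of feasible outcomes. For a double auction with free disposal, $\mathcal F=\{x:\sum_ix_i\le\sum_ie_i\}$.

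**Mechanisms.** Agents are risk neutral, and DSIC and IR hold in expectation over the coins of the mechanism, at every profile. By Myerson's lemma [Mye81], a *mechanism* is a measurable rule $x:[0,1]^n\to\operatorname{conv}\mathcal F$ in which each $x_i$ is nondecreasing in $v_i$. The largest payment from agent $i$ compatible with DSIC and IR is $P_i(x_i(\cdot,v_{-i}),v_i)$, where
$$P_i(a,b)=b\,a(b)-\int_0^ba+e_i\Big(\int_0^1a-1\Big).$$
The profit is the sum of these payments. For nondecreasing $a,a':[0,1]\to[0,1]$ and $b\le b'$, the formula gives:

- **(P1)** $P_i(a,b)$ is affine in $a$ and lies in $[-e_i,1-e_i]$.
- **(P2)** $0\le P_i(a,b')-P_i(a,b)\le a(b')-a(b)$.
- **(P3)** $|P_i(a,b)-P_i(a',b)|\le|a(b)-a'(b)|+\|a-a'\|_1$.

We write $\mathsf{profit}(M,D)$ for the expected profit of $M$ under $D$, and $\mathrm{OPT}(D)$ for its supremum over all mechanisms.

**The Learning Protocol.** Offline, the broker receives independent samples from an unknown $D$ and outputs a mechanism. Online, in each round $t\le T$ it posts a mechanism and then observes a fresh profile $v^t\sim D$. The regret is $T\cdot\mathrm{OPT}(D)$ minus the expected total profit.

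**Affiliation.** A distribution with positive density or mass function $f$ is *affiliated* if $f(v\vee v')f(v\wedge v')\ge f(v)f(v')$ for all $v,v'$. A distribution on $[0,1]^n$ is *$\sigma$-bounded* if $\sigma\le f(v_i\mid v_{-i})\le1/\sigma$ for all $i$ and $v$. The same bounds then hold given any information about the other agents. We put $\beta=\ln(1/\sigma)$.

We use the following standard facts about an affiliated vector $X$ [KR80, MW82].

- **(A1)** Affiliation is preserved by taking subvectors, by conditioning coordinates on values or on intervals, and by rounding coordinates to consecutive intervals.
- **(A2)** Bounded nondecreasing functions of $X$ have nonnegative covariance.
- **(A3)** If $\varphi$ is bounded and nondecreasing, then $\mathbb E[\varphi(X)\mid X_S=u]$ is nondecreasing in $u$.
- **(A4)** If the interval $I'$ lies above the interval $I$, then $\Pr(X_i\in I'\mid X_{-i})/\Pr(X_i\in I\mid X_{-i})$ is nondecreasing in $X_{-i}$.

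**Grids.** For $L\ge2$, divide $[0,1]$ into the cells $[\frac{c-1}L,\frac cL)$, $c\in[L]$, closing the last one. Let $W_i^L$ be the cell of $v_i$, and let $\mu_L$ be the law of $W^L$. A *grid mechanism* has an allocation that depends only on the cells. By (P2), so do its payments. For a distribution $\mu$ on $[L]^n$, let $\mathrm{OPT}_L(\mu)$ be the best profit of a grid mechanism.

The distance $d(\mu,\nu)$ is the minimum, over all couplings, of the expected fraction of coordinates that differ. It is a metric, and its balls in the simplex over $[L]^n$ are convex and compact. We write $\mathrm{TV}$ for total variation distance, and $H$ and $I$ for entropy and mutual information in nats.

The next lemma turns an almost monotone rule into an exactly truthful one.

**Lemma 1 (Repair).** *Let $y:[L]^n\to\operatorname{conv}\mathcal F$. Suppose that for each $i$ and $w_{-i}$ there are a nondecreasing $a:[L]\to[0,1]$ and a number $\Delta\ge0$ such that $y_i(c,w_{-i})\ge a(c)-\Delta$ for all $c$. Then some grid mechanism collects at least $P_i(a,w_i)-2\Delta$ from each agent $i$ at each profile $w$.*

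*Proof.* Put $x_i(c,w_{-i})=\max\{a(c)-\Delta,0\}$. This is nondecreasing in $c$. We have $0\le x\le y$, and $\operatorname{conv}\mathcal F$ is downward closed in $\mathbb R_+^n$, so $x$ is feasible. The payment bound follows from (P3). ∎

## 3 Proof Ideas at a Glance

We construct a small set of mechanisms that contains a near-optimal one for every distribution in our class. There are four steps.

1. **Rounding.** A grid whose size does not depend on $n$ loses little profit. Given the cells, we resample the exact values and run an optimal mechanism. One agent's cell barely affects the resampled values of the others, so the resulting rule is almost monotone and Lemma 1 applies.

2. **Robustness.** Every distribution close to $\mu_L$ admits a mechanism that earns nearly $\mathrm{OPT}_L(\mu_L)$. This mechanism ignores a few random agents and simulates an uncorrupted profile from the other bids.

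3. **A small net.** We generate the values one at a time, in random order, from independent bits. The bits used at step $t$ have influence $O(1/t)$ on a typical later value. A typical value is therefore a function of total influence $O(\log n)$, and such functions have short approximate descriptions.

4. **Minimax.** For each distribution in the net, a single mechanism does well on a whole ball around it. The learner selects among these mechanisms.

## 4 An Almost Polynomial Learning Algorithm

Throughout this section $D$ is affiliated and $\sigma$-bounded. By (A1), each $\mu_L$ is affiliated. Each cell has probability between $\sigma/L$ and $1/(\sigma L)$, given any information about the other agents.

### 4.1 Correlation Decay

**Lemma 2.** *Let $X\in[0,1]^n$ be affiliated and let $0\le s\le n-2$. Let $S$ be a uniformly random set of $s$ agents, and let $i,k$ be distinct uniformly random agents outside $S$. Then*
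$$c_s:=\mathbb E\operatorname{Cov}(X_i,X_k\mid X_S)\le\frac3{s+1}.$$

*Proof.* Since $c_s\le1/4$, we may assume $n\ge4$ and $s\ge1$. Put $r=n-s$ and
$$Z=\sum_{j\notin S}X_j-\frac rs\sum_{j\in S}X_j .$$
Given $X$, this is a randomly permuted linear form. Its coefficients have sum $0$ and sum of squares $rn/s$. Writing $\bar X$ for the average coordinate, we get
$$\mathbb E[Z^2\mid X]=\frac{rn}{s(n-1)}\sum_j(X_j-\bar X)^2\le\frac{rn^2}{4s(n-1)}.$$
The sum subtracted in $Z$ is determined by $(S,X_S)$, so
$$r(r-1)\,c_s\le\mathbb E\operatorname{Var}\Big(\sum_{j\notin S}X_j\,\Big|\,X_S\Big)\le\mathbb EZ^2 .$$
For $s\le n/2$ this gives $c_s\le n^2/\big(2s(n-1)(n-2)\big)\le4/(3s)\le3/(s+1)$.

Next, $c_s$ is nonincreasing in $s$. By the law of total covariance, revealing one more coordinate $X_l$ lowers the expected covariance by the covariance of $\mathbb E[X_i\mid X_S,X_l]$ and $\mathbb E[X_k\mid X_S,X_l]$ given $X_S$. Both are nondecreasing in $X_l$ by (A3), so this quantity is nonnegative. For $s>n/2$ we conclude that $c_s\le c_{\lfloor n/2\rfloor}\le8/(3(n-1))\le3/(s+1)$. ∎

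It follows that hiding a few random agents loses little information about a typical agent.

**Lemma 3.** *Let $\delta\in(0,\frac12]$, $m=\lceil\delta n\rceil$ and $n-m\le s\le n-1$. Let $S$ be a uniformly random set of $s$ agents, and let $i\notin S$ be uniformly random. For all $K,L\ge2$,*
$$\mathbb E\,I(W_i^K;v_{-i}\mid v_S)\le\frac{96K^2\delta}{\sigma^3},\qquad\mathbb E\,I(W_i^L;W^L_{-i}\mid W^L_S)\le\frac{24L^4\delta}{\sigma}.$$

*Proof.* For the first bound, put $X=v$ and $\Lambda=2/\sigma$. For the second, put $X=W^L/L$ and $\Lambda=K=L$. In both cases let $Y=W_i^K$. Fix distinct agents $i,k$ and condition on the values of $X$ on any set of other agents.

For every threshold $\theta$ that splits the support, the means of $X_i$ above and below $\theta$ differ by at least $1/\Lambda$. In the first case this holds because the density is at most $1/\sigma$. In the second it holds because the support has spacing $1/L$. Hence, for all $\theta$ and $\theta'$,
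$$\operatorname{Cov}(\mathbf 1_{X_i>\theta'},\mathbf 1_{X_i>\theta})\le\operatorname{Var}(\mathbf 1_{X_i>\theta})\le\Lambda\operatorname{Cov}(X_i,\mathbf 1_{X_i>\theta}).$$
Taking mixtures of thresholds gives $\operatorname{Cov}(\varphi(X_i),h(X_i))\le\Lambda\operatorname{Cov}(X_i,h(X_i))$ for nondecreasing $\varphi,h$ with values in $[0,1]$. Apply this once to $X_i$ and once to $X_k$, using (A3) to write each covariance in terms of a single coordinate. For nondecreasing $\varphi,\psi$ with values in $[0,1]$, we obtain
$$\operatorname{Cov}(\varphi(X_i),\psi(X_k))\le\Lambda^2\operatorname{Cov}(X_i,X_k).$$

In particular, $g(X_k)=\Pr(Y>c\mid X_k)$ has variance $\operatorname{Cov}(\mathbf 1_{Y>c},g(X_k))\le\Lambda^2\operatorname{Cov}(X_i,X_k)$. Each $\Pr(Y=c\mid X_k)$ is a difference of two such functions. Bounding the Kullback–Leibler divergence by the $\chi^2$ divergence gives
$$I(Y;X_k)\le\sum_{c\in[K]}\frac{\operatorname{Var}\Pr(Y=c\mid X_k)}{\Pr(Y=c)}\le\frac{4K^2\Lambda^2}{\sigma}\operatorname{Cov}(X_i,X_k).$$

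Now reveal the agents outside $S\cup\{i\}$ in random order. There are at most $m-1\le\delta n$ of them, and $s+1\ge n/2$. The chain rule and Lemma 2 bound the total information by $(4K^2\Lambda^2/\sigma)\cdot\delta n\cdot6/n$, which gives both claims. ∎

### 4.2 Rounding the Values

We first show that positions inside fine cells say little about coarse cells.

**Lemma 4.** *Let $L\ge4$ be a multiple of $K$. Then*
$$\bar I:=\frac1n\sum_iI(W_i^K;v_{-i}\mid W^L_{-i})\le\frac1{\sqrt L}\Big(\frac{4\beta}\sigma+\frac{96K^2}{\sigma^3}\Big).$$

*Proof.* Write $W=W^L$ and $Y=W^K$. Fix an agent $k$ and values $v_{-k}$. By affiliation, the function $b\mapsto\ln f(b\mid v_{-k})-\ln f(b\mid\mathbf 0)$ is nondecreasing, and it takes values in $[-2\beta,2\beta]$. Its oscillations $o_c$ on the cells therefore sum to at most $4\beta$.

Conditioned on cell $c$, the Kullback–Leibler divergence of $f(\cdot\mid v_{-k})$ from $f(\cdot\mid\mathbf 0)$ is at most $o_c$. The second of these laws does not depend on $v_{-k}$, and each cell has conditional probability at most $1/(\sigma L)$. Thus
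$$I(v_k;v_{-k}\mid W_k)\le\frac{4\beta}{\sigma L}.$$
By the chain rule, $I(Y_{S^c};v_S\mid W_S)\le4\beta n/(\sigma L)$ for every set $S$. Since $Y$ is a function of $W$,
$$\sum_{i\notin S}H(Y_i\mid W_{-i})\le H(Y_{S^c}\mid W_S)\le\sum_{i\notin S}H(Y_i\mid v_S)+\frac{4\beta n}{\sigma L}.$$
Substitute $H(Y_i\mid v_S)=H(Y_i\mid v_{-i})+I(Y_i;v_{-i}\mid v_S)$, and average over a random $S$ with $|S^c|=\lceil\delta n\rceil$. Lemma 3 gives $\bar I\le4\beta/(\sigma\delta L)+96K^2\delta/\sigma^3$. Take $\delta=L^{-1/2}$. ∎

**Proposition 1 (Rounding).** *For all $\varepsilon,\sigma\in(0,1)$ there is a finite set $\mathcal L$ of grid sizes, depending only on $\varepsilon$ and $\sigma$, with the following property. For every market and every $\sigma$-bounded affiliated $D$, some $L\in\mathcal L$ satisfies $\mathrm{OPT}_L(\mu_L)\ge\mathrm{OPT}(D)-\varepsilon n$.*

*Proof.* Fix a mechanism $x$ and a grid size $L$, and write $W=W^L$.

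*Step 1: simulation.* Put $y(w)=\mathbb E[x(v)\mid W=w]$. Fix $i$ and $w_{-i}$. Let $Q$ be the law of $v_{-i}$ given $W_{-i}=w_{-i}$, and let $Q_c$ be its law given also $W_i=c$. Define
$$\Delta_i=\max_c\mathrm{TV}(Q_c,Q),\qquad\bar a(b)=\mathbb E_Q\,x_i(b,v_{-i}),\qquad a(c)=\bar a\big(\tfrac{c-1}L\big).$$
Since $x_i$ is monotone, $y_i(c,w_{-i})\ge a(c)-\Delta_i$. So Lemma 1 applies.

Put $j_c=\bar a(\frac cL)-\bar a(\frac{c-1}L)$. By (P1)–(P3), the expected payment of agent $i$ under $x$, given $W=(c,w_{-i})$, is at most
$$P_i(\bar a,\tfrac cL)+\Delta_i\le P_i(a,c)+j_c+\tfrac1L+\Delta_i .$$
We have $\sum_cj_c\le1$, so $\mathbb E\,j_{W_i}\le1/(\sigma L)$. Comparing with Lemma 1 and taking the supremum over $x$,
$$\mathrm{OPT}_L(\mu_L)\ge\mathrm{OPT}(D)-3\sum_i\mathbb E\Delta_i-\frac{2n}{\sigma L}.\tag{2}$$

*Step 2: reduction to the extreme cells.* For $c\le c'$, the ratio $dQ_{c'}/dQ_c$ is nondecreasing by (A4). This has two consequences. First, $\mathrm{TV}(Q_c,Q_{c'})=Q_{c'}(A)-Q_c(A)$ for an upward-closed set $A$. Second, by (A1) and (A2), the probability $Q_c(A)$ of any upward-closed set is nondecreasing in $c$. Hence $\mathrm{TV}(Q_c,Q_{c'})\le\mathrm{TV}(Q_1,Q_L)$. As $Q$ is a mixture of the $Q_c$,
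$$\Delta_i\le\mathrm{TV}(Q_1,Q)+\mathrm{TV}(Q_L,Q).$$

For any grid size $J$, define
$$s_i^J=J\Pr(W_i^J=J\mid v_{-i}),\qquad b_i^J=J\Pr(W_i^J=1\mid v_{-i}).$$
Both lie in $[\sigma,1/\sigma]$. We have $dQ_L/dQ=s_i^L/\mathbb E_Qs_i^L$, and likewise for $Q_1$ and $b_i^L$. Writing $\mathrm{sd}$ for the standard deviation under $Q$, it follows that
$$\Delta_i\le\frac1{2\sigma^2}\big(\mathrm{sd}(\ln s_i^L)+\mathrm{sd}(\ln b_i^L)\big).\tag{3}$$

*Step 3: choosing the grid.* Take grid sizes $2=L_0<L_1<\dots<L_R$, each dividing the next. By (A4), the functions
$$\alpha_{i,r}=\ln\frac{s_i^{L_r}}{s_i^{L_{r-1}}},\qquad\alpha'_{i,r}=\ln\frac{b_i^{L_{r-1}}}{b_i^{L_r}}$$
are nondecreasing in $v_{-i}$. The sum $\sum_r\alpha_{i,r}$ telescopes to a function with values in $[-2\beta,2\beta]$. By (A2),
$$\sum_r\operatorname{Var}\alpha_{i,r}\le\operatorname{Var}\sum_r\alpha_{i,r}\le4\beta^2,$$
and the same holds for $\alpha'$. So some $r$ satisfies $\frac1n\sum_i(\operatorname{Var}\alpha_{i,r}+\operatorname{Var}\alpha'_{i,r})\le8\beta^2/R$. Put $K=L_{r-1}$ and $L=L_r$.

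The logarithm is $(1/\sigma)$-Lipschitz on $[\sigma,1/\sigma]$, so Pinsker's inequality gives
$$\mathbb E\,\mathrm{sd}(\ln s_i^L)\le\mathbb E\,\mathrm{sd}(\ln s_i^K)+\sqrt{\operatorname{Var}\alpha_{i,r}}\le\frac K\sigma\sqrt{I(W_i^K;v_{-i}\mid W^L_{-i})}+\sqrt{\operatorname{Var}\alpha_{i,r}} .$$
The same bound holds for $b_i^L$, with $\alpha'$ in place of $\alpha$. By (3) and Jensen's inequality,
$$\frac1n\sum_i\mathbb E\Delta_i\le\frac{K\sqrt{\bar I}}{\sigma^3}+\frac{2\beta}{\sigma^2\sqrt R}.$$
Choose $R$ so that the second term is at most $\varepsilon/9$. Then choose each $L_r\ge6/(\sigma\varepsilon)$ so large compared with $L_{r-1}$ that Lemma 4 bounds the first term by $\varepsilon/9$. These choices depend only on $\varepsilon$ and $\sigma$. The claim follows from (2) with $\mathcal L=\{L_1,\dots,L_R\}$. ∎

### 4.3 Robustness of the Optimal Profit

In the next statement, the distribution $\bar\mu$ need not be affiliated or have full support.

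**Proposition 2 (Robustness).** *For all $\varepsilon,\sigma\in(0,1)$ and $L\ge2$ there is $\eta>0$ such that, for every market and every $\sigma$-bounded affiliated $D$,*
$$d(\mu_L,\bar\mu)\le\eta\quad\Longrightarrow\quad\mathrm{OPT}_L(\bar\mu)\ge\mathrm{OPT}_L(\mu_L)-\varepsilon n .$$

*Proof.* Let $x$ be an optimal grid mechanism for $\mu_L$. Couple $W\sim\mu_L$ and $w\sim\bar\mu$ so that they differ in at most $\eta n$ coordinates in expectation, where $\eta\le\frac12$.

*Step 1: a mechanism that listens to a set $S$.* Fix a set $S$ of agents. Keep $(W_S,w_S)$, and redraw $W_{S^c}$ from $\mu_L(\cdot\mid W_S)$, independently of $w_S$ given $W_S$. The vector $W$ still has law $\mu_L$. Put $y(w)=\mathbb E[x(W)\mid w_S]$, or $y(w)=0$ if $w_S$ has probability zero.

Fix $i\in S$, put $B=S\setminus\{i\}$, and condition on a value of $w_B$ with positive probability. Define
$$p(c)=\mathbb E\big[\Pr(W_i=c\mid W_B)\,\big|\,w_B\big]\ge\frac\sigma L,\qquad a(c)=\mathbb E[x_i(c,W_{-i})\mid w_B].$$
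The function $a$ is nondecreasing. We compare the actual conditional law of $(w_i,W_i,W_{-i})$ with an *ideal* law. In the ideal law, $w_i=W_i$ is drawn from $p$, and $W_{-i}$ is drawn independently from its actual conditional law. Let $\tau_i$ be the total variation distance between the two.

We claim that for every $c$,
$$y_i(c,w_{-i})\ge a(c)-2L\tau_i/\sigma.\tag{4}$$
This is trivial if $\tau_i>\sigma/(2L)$. Otherwise the event $w_i=c$ has actual probability at least $\sigma/(2L)$. The variable $(x_i(W)-a(c))\mathbf 1_{w_i=c}$ has ideal mean $0$ and ranges over an interval of length $1$. Its actual mean is therefore at least $-\tau_i$. Dividing by the probability of the event proves (4).

Apply Lemma 1 with (4), taking $a=0$ and $\Delta=0$ when $i\notin S$ or when $w_B$ has probability zero. For $i\in S$, the variables $P_i(x_i(\cdot,W_{-i}),W_i)$ and $P_i(a,w_i)$ have the same ideal mean by (P1). Their actual means thus differ by at most $2\tau_i$. Each agent outside $S$ costs at most $1$. We conclude that
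$$\mathrm{OPT}_L(\bar\mu)\ge\mathrm{OPT}_L(\mu_L)-|S^c|-\frac{6L}\sigma\sum_{i\in S}\mathbb E\tau_i.\tag{5}$$

*Step 2: bounding $\tau_i$ by information.* To pass from the actual law to the ideal one, first replace $w_i$ by $W_i$. Then make $W_i$ independent of $W_{-i}$, and finally change the law of $W_i$ to $p$. Pinsker's inequality and convexity give
$$\mathbb E\tau_i\le\Pr(w_i\ne W_i)+\sqrt{I(W_i;W_{-i}\mid w_B)}+\sqrt{I(W_i;w_B\mid W_B)}.\tag{6}$$
Because of the redrawing, $H(W_{S^c}\mid W_S,w_B)=H(W_{S^c}\mid W_S)$. Hence $I(W_i;W_{S^c}\mid W_B,w_B)\le I(W_i;W_{S^c}\mid W_B)$, and so
$$I(W_i;W_{-i}\mid w_B)\le I(W_i;W_B\mid w_B)+I(W_i;W_{-i}\mid W_B).\tag{7}$$

*Step 3: averaging over $S$.* The terms $I(W_i;w_B\mid W_B)$ and $I(W_i;W_B\mid w_B)$ involve only coordinates in $S$, so we may compute them in the original coupling. Fix any order of the agents, and let $B_i$ be the set of predecessors of $i$. We have
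$$H(W_i\mid W_{B_i},w_{B_i})\ge H(W_i,w_i\mid W_{B_i},w_{B_i})-H(w_i\mid W_i).$$
Summing over $i$ with the chain rule gives
$$\sum_iI(W_i;w_{B_i}\mid W_{B_i})\le H(W)-H(W,w)+\sum_iH(w_i\mid W_i)\le n\phi .$$
Here $\phi=h(\eta)+\eta\ln L$, where $h$ is the binary entropy, and the last step uses Fano's inequality and concavity. Exchanging $W$ and $w$ gives the same bound for $\sum_iI(W_i;W_{B_i}\mid w_{B_i})$.

Now take a uniformly random order. Let $i$ be a uniformly random agent among the last $m=\lceil\delta n\rceil$, and put $S=B_i\cup\{i\}$. Given $S$, the agent $i$ is uniform in $S$, and $|S^c|\le\delta n$. Each of the two terms above has mean at most $\phi/\delta$. The last term of (7) has mean at most $24L^4\delta/\sigma$, by Lemma 3. Averaging (5) and using (6) and (7), the loss per agent is at most
$$\delta+\frac{6L}\sigma\Big(\eta+\sqrt{\phi/\delta+24L^4\delta/\sigma}+\sqrt{\phi/\delta}\Big).$$
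This is at most $\varepsilon$ if we choose first $\delta$ and then $\eta$ small enough. ∎

### 4.4 A Small Net of Distributions

The *total influence* $\mathrm{Inf}(f)$ of $f:\{0,1\}^q\to\{0,1\}$ is the sum, over the $q$ bits, of the probability that flipping that bit of a uniform input changes $f$.

**Lemma 5.** *For every $\gamma\in(0,1)$ there are $q=O(n\log(nL/\gamma))$ and functions $f_{j,c}:\{0,1\}^q\to\{0,1\}$, for $j\in[n]$ and $c\in[L-1]$, with two properties. On a uniform input, the vector $(1+\sum_cf_{j,c})_{j\in[n]}$ is within total variation distance $\gamma$ of $\mu_L$. Moreover,*
$$\sum_{j,c}\mathrm{Inf}(f_{j,c})\le8L^5\sigma^{-2}\,n\,(1+\ln n).$$

*Proof.* Take a uniformly random order of the agents and independent uniform $U_1,\dots,U_n\in[0,1]$. At step $t$, generate the cell $W_k$ of the $t$-th agent $k$ by applying to $U_t$ the inverse distribution function of its law given the cells generated so far. The output has law $\mu_L$. Put $f_{j,c}=\mathbf 1_{W_j>c}$, viewed as a function of the binary digits of the $U_t$.

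Condition on the order and on the steps before $t$, and flip the $b$-th digit of $U_t$. This changes $W_k$ only if one of the $L-1$ breakpoints of the distribution function is crossed, which has probability at most $2L\cdot2^{-b}$. Suppose that $W_k$ changes. By (A3) and induction over the later steps, the two outputs are ordered coordinatewise. So the expected number of functions $f_{j,c}$ that change is at most
$$L+\sum_{j\text{ later}}\big(h_j(L)-h_j(1)\big),\qquad\text{where }h_j(c)=\mathbb E[W_j\mid\text{past},W_k=c].$$
Each $h_j$ is nondecreasing, and both extreme cells have probability at least $\sigma/L$. Therefore
$$\operatorname{Cov}(W_j,W_k\mid\text{past})=\operatorname{Cov}(h_j(W_k),W_k\mid\text{past})\ge(\sigma/L)^2\big(h_j(L)-h_j(1)\big).$$
By Lemma 2 applied to $W/L$, this covariance is at most $3L^2/t$ on average. Summing over $b$ and $t$, the expected sum of all influences is at most
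$$\sum_{t=1}^n2L\Big(L+\frac{3L^4n}{\sigma^2t}\Big)\le8L^5\sigma^{-2}\,n\,(1+\ln n).$$

Let $\ell=\lceil\log_2(2nL/\gamma)\rceil$. By averaging, we can fix the order, and all digits after the $\ell$-th, so that the remaining $q=n\ell$ digits still satisfy this bound. Fixing the later digits affects a step only if the dyadic interval of length $2^{-\ell}$ containing $U_t$ meets a breakpoint. The output therefore changes with probability at most $2nL2^{-\ell}\le\gamma$. ∎

**Theorem 1 (Kelman, Kindler, Lifshitz, Minzer and Safra [KKLMS20]).** *For every $\gamma>0$ there is $C_\gamma$ such that the following holds for all $q$ and all $\Gamma\ge2$. If $f:\{0,1\}^q\to\{0,1\}$ has total influence at most $\Gamma$, then there is a set of at most $2^{C_\gamma\Gamma\log\Gamma}$ Fourier characters outside which the squared coefficients of $f$ sum to at most $\gamma$.*

**Proposition 3 (Net).** *For all $\rho,\sigma\in(0,1)$ and $L\ge2$ there is $C$ such that, for every $n\ge3$, there is a set $\mathcal N$ of distributions on $[L]^n$ with $\ln|\mathcal N|\le n^{C\ln\ln n}$ and the following property. For every $\sigma$-bounded affiliated $D$, some $\nu\in\mathcal N$ has $d(\mu_L,\nu)\le\rho$.*

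*Proof.* Apply Lemma 5 with accuracy $\rho/3$, and put $\Gamma=24L^5\sigma^{-2}(1+\ln n)/\rho$. By Markov's inequality, all but $\rho n/3$ agents $j$ satisfy $\sum_c\mathrm{Inf}(f_{j,c})\le\Gamma$. For the exceptional agents, replace all the functions by $0$.

For each other agent, apply Theorem 1 to each $f_{j,c}$ with $\gamma=\rho/(24L)$. This gives a Fourier polynomial with at most $E=\lceil2^{C_\gamma\Gamma\log\Gamma}\rceil=n^{O(\ln\ln n)}$ terms and squared error at most $\gamma$. Round its coefficients toward zero to multiples of $\sqrt{\gamma/E}$. By orthogonality, the squared error is now at most $2\gamma$. Thresholding at $\frac12$ gives a Boolean function $\tilde f_{j,c}$ that differs from $f_{j,c}$ with probability at most $8\gamma$.

The law of $(1+\sum_c\tilde f_{j,c})_j$ is within distance $\rho/3+\rho/3+8L\gamma=\rho$ of $\mu_L$. Let $\mathcal N$ consist of all laws obtained in this way from polynomials with at most $E$ terms and rounded coefficients in $[-1,1]$. Each is described by at most $nLE$ pairs of a character and a coefficient. Hence $\ln|\mathcal N|=O\big(nLE\,(q+\ln(E/\gamma))\big)=n^{O(\ln\ln n)}$. ∎

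Without Theorem 1, the elementary fact that the Fourier weight above degree $\Gamma/\gamma$ is at most $\gamma$ gives the bound $n^{O(\log n)}$ by the same proof.

### 4.5 Robust Mechanisms and Regret Bound

**Theorem 2.** *For all $\varepsilon,\sigma\in(0,1)$ there are $C$ and $\rho>0$ such that every market with $n\ge3$ agents has a set $\mathcal H$ of mechanisms, with $\ln|\mathcal H|\le n^{C\ln\ln n}$, that satisfies the following. For every $\sigma$-bounded affiliated $D$, some $M\in\mathcal H$ has*
$$\mathsf{profit}(M,D')\ge\mathrm{OPT}(D)-\varepsilon n$$
*for $D'=D$, and more generally for every $D'$ with $d(D,D')\le\rho$.*

*Proof.* Take $\mathcal L$ from Proposition 1 with accuracy $\varepsilon/2$. Let $\eta$ be the smallest of the radii that Proposition 2 gives for $L\in\mathcal L$ with accuracy $\varepsilon/2$, and put $\rho=\eta/3$. For each $L\in\mathcal L$, let $\mathcal N_L$ be the net of radius $\rho$ from Proposition 3. For each $\nu\in\mathcal N_L$, choose a grid mechanism
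$$M_\nu\in\arg\max_M\ \min_{\bar\mu:\ d(\nu,\bar\mu)\le2\rho}\mathsf{profit}(M,\bar\mu).$$
Let $\mathcal H$ be the set of all these mechanisms. It has the stated size.

Given $D$, take $L$ from Proposition 1 and $\nu\in\mathcal N_L$ with $d(\mu_L,\nu)\le\rho$. The grid mechanisms form a polytope, the ball around $\nu$ is convex and compact, and profit is affine in each argument. By the minimax theorem, the worst-case profit of $M_\nu$ on the ball equals
$$\min_{\bar\mu:\ d(\nu,\bar\mu)\le2\rho}\mathrm{OPT}_L(\bar\mu).$$
Every such $\bar\mu$ is within $3\rho=\eta$ of $\mu_L$. By Propositions 2 and 1, the minimum is at least $\mathrm{OPT}(D)-\varepsilon n$. Finally, if $d(D,D')\le\rho$, then the law of the cells under $D'$ is within $\rho$ of $\mu_L$, so it lies in the ball. ∎

The set $\mathcal H$ depends only on the market, $\varepsilon$ and $\sigma$. This gives the learning algorithm.

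> **Select-a-Robust-Mechanism**
> 1. Construct the set $\mathcal H$ of Theorem 2.
> 2. Offline: output the mechanism in $\mathcal H$ with the highest profit on the samples.
> 3. Online: run Hedge over $\mathcal H$, with the profits on $v^t$ as gains.

**Corollary 1.** *For all $\varepsilon,\sigma\in(0,1)$ there is $C$ such that the following holds for every market and every $\sigma$-bounded affiliated $D$.*

*(i) For every $\zeta\in(0,\frac12)$, $n^{C\ln\ln n}\ln(1/\zeta)$ samples suffice to output, with probability at least $1-\zeta$, a mechanism with expected profit at least $\mathrm{OPT}(D)-\varepsilon n$.*

*(ii) The online regret is at most $\varepsilon nT+n^{C\ln\ln n}\sqrt T$.*

*Proof.* Apply Theorem 2 with accuracy $\varepsilon/2$. By (P1), all profits lie in an interval of length $n$. Hoeffding's inequality and a union bound show that $O(\varepsilon^{-2}\ln(|\mathcal H|/\zeta))$ samples estimate every expected profit in $\mathcal H$ within $\varepsilon n/4$. This proves (i). Hedge has expected regret at most $n\sqrt{T\ln|\mathcal H|}$ against the best member of $\mathcal H$ [CL06], which proves (ii). ∎

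Letting $\varepsilon$ decrease slowly with $T$ gives regret $o(T)$ in every market, uniformly over all $\sigma$-bounded affiliated distributions.

## 5 Lower Bound

Affiliation implies association, by (A2). We now show that association cannot replace it.

**Theorem 3.** *There is $c>0$ such that the following holds for all large $n$, in the market with $n$ buyers and $\mathcal F=\{0,1\}^n$. For every learner that uses at most $\exp(c\sqrt{n/\ln n})$ samples, there is an associated $\frac12$-bounded distribution $D$ on which its expected profit is at most $\mathrm{OPT}(D)-cn$.*

*Proof.* Let $k=\lfloor n/(C_0\ln n)\rfloor$ for a large constant $C_0$, let $u=\lfloor\sqrt k\rfloor$, and let $z\in\{-1,+1\}^k$ be uniform. A *term* is a set of $u$ coordinates. It is *active* if $z$ equals $+1$ on all of them.

*The terms.* Draw $2^u$ terms independently and uniformly. With probability at least $3/4$, the number of positive coordinates of $z$ is within $\sqrt k$ of $k/2$. For such $z$, each term is active with probability between $2^{-u}(1-4/\sqrt k)^u$ and $2^{-u}(1+2/\sqrt k)^u$. These bounds are constant multiples of $2^{-u}$, so exactly one term is active with probability at least an absolute constant $c_1>0$. Fix a list of terms for which this holds over the choice of $z$ alone.

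*The distribution.* Divide $\lfloor n/2\rfloor$ agents, the *witnesses*, as evenly as possible into $k$ groups. A witness $j$ in group $l$ has the sign $y_j=z_l$. Call the other agents *targets*. For each target $j$ and each term $a$ in the list, fix a sign $b_{j,a}$, and put
$$y_j=\begin{cases}-1&\text{if no term is active,}\\ b_{j,a}&\text{if $a$ is the only active term,}\\+1&\text{if at least two terms are active.}\end{cases}$$
Given $z$, draw the values independently, with $v_j\sim g_{y_j}$.

Every conditional density is a mixture of $g_+$ and $g_-$, so the distribution is $\frac12$-bounded. Each $y_j$ is nondecreasing in $z$, and $g_+$ stochastically dominates $g_-$. The values are therefore nondecreasing functions of independent random variables, and so they are associated [EPW67].

*The benchmark.* The means of $g_+$ and $g_-$ differ by $1/6$. For large $C_0$, Hoeffding's inequality shows that the witnesses' bids identify $z$ with probability at least $1-1/n$. The optimal profit from target $j$ is thus at least $\mathbb E\,r^\star_{y_j}-1/n$. With unlimited supply the problem separates over the agents, so no learner earns more than the optimum from any witness.

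*The learner.* Choose all the signs $b_{j,a}$ independently and uniformly. Give the learner $N\le c_12^{u-1}$ samples, and also reveal the vector $z$ of each sample and of the fresh profile. With probability at least $c_1-N2^{-u}\ge c_1/2$, the fresh profile has exactly one active term $a$, and $a$ is active in none of the samples.

On this event, $b_{j,a}$ is independent of the samples and of the other agents' fresh values. By (1), the learner then earns at least $1/300$ less than $r^\star_{y_j}$ from target $j$, in expectation. Outside the event it earns at most $r^\star_{y_j}$ in expectation. Its total expected loss is therefore at least $\frac n2(\frac{c_1}{600}-\frac1n)$, and some choice of the signs attains this loss. Since $2^u=\exp(\Theta(\sqrt{n/\ln n}))$, the theorem follows. ∎
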